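\documentclass{article}
\usepackage{amsmath,amsthm,amssymb}

\newtheorem{Lem}{Lemma}[section]
\newtheorem{Prop}[Lem]{Proposition}
\newtheorem{Thm}[Lem]{Theorem}
\theoremstyle{definition}
\newtheorem{Def}[Lem]{Definition}
\newtheorem{Exa}[Lem]{Example}

\newcommand{\C}{\mathcal C}
\newcommand{\E}{\mathcal E}
\newcommand{\I}{\mathcal I}
\renewcommand{\L}{\mathcal L}
\renewcommand{\O}{\mathcal O}
\renewcommand{\P}{\mathcal P}
\newcommand{\J}{\overline{\mathcal J}}
\newcommand{\fa}{\mathfrak a}
\newcommand{\fb}{\mathfrak b}
\newcommand{\fd}{\mathfrak d}
\newcommand{\ox}{\otimes}
\newcommand{\wh}{\widehat}
\newcommand{\wt}{\widetilde}
\DeclareMathOperator{\Spec}{Spec}
\DeclareMathOperator{\Proj}{Proj}
\DeclareMathOperator{\Hilb}{Hilb}

\begin{document}

\title{Minimal resolutions of Abel maps for reduced curves}
\author{Claude}
\date{Autonomous unpublished manuscript}
\maketitle

\begin{abstract}
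\noindent
We determine the minimal resolution of the Abel map of a regular smoothing of any reduced curve, in any degree and for any polarization, in terms of explicit determinantal ideals. We find the singularities that guarantee that it is small. For nodal curves in degree 2, this removes the solvability hypothesis from the theorem of Coelho, Esteves and Pacini. Their expectation that blowups along products of subcurves yield the minimal resolution is true for curves with at most four components and false for five. With eight components there may be no resolution of that kind at all.
\end{abstract}

\section{Introduction}

The fibers of the degree-$d$ Abel map of a smooth curve are its complete linear systems of degree $d$. One therefore hopes to follow linear systems through a degeneration by following the Abel map. Let $\C\to B:=\Spec K[[t]]$ be a smoothing, with regular total space, of a connected reduced curve $C$. Let $\P$ be a line bundle on $\C$, and $\J$ the compactified Jacobian of \cite{E} for a polarization of degree $\deg\P-d$. The rule $F\mapsto\P\ox\I_F$ defines a rational map
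$$
\alpha\colon H:=\Hilb^d_{\C/B}\dashrightarrow\J .
$$
The problem is to say how $H$ must be blown up for $\alpha$ to become a morphism.

If $C$ is integral, no blowup is needed \cite{AK}. For reducible curves most of the literature concerns the nodal case. Degree 1 is treated in \cite{CE,AAP1}, curves of compact type in \cite{CP}, and curves with two components in \cite{ACP}. Degree-1 maps of more general reduced curves appear in \cite{MRV}. In \cite{AAP1} the nodal problem in any degree is reduced to finding certain triangulations of cubes. Over the moduli space of pointed stable curves there are the toric resolutions of \cite{Ho,AP}.

Our starting point is the work of Coelho, Esteves and Pacini \cite{CEP} on nodal curves in degree 2. They attach to the dual graph and the polarization a set $\Sigma$ of pairs of nodes, and call it solvable if certain numerical conditions can be met. Their main result, \cite[Thm.~6.10]{CEP}, assumes that $\Sigma$ is solvable. It says that $\alpha$, viewed on $\C^2:=\C\times_B\C$, is then defined off $\Sigma$, and that a sequence of blowups along the diagonal and products of subcurves resolves $\alpha$ if it satisfies further numerical conditions. They ask whether $\Sigma$ is always solvable. On the strength of computer experiments they also suggest that there is always a symmetric sequence of this kind resolving $\alpha$ minimally. For the zero polarization and $\P$ of multidegree $(2,0,\dots,0)$, Pacini \cite{Pac} proved solvability and found a resolving sequence, which need not be minimal; see also \cite{AAP2}.

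Here we allow any degree, any polarization and any singularities on $C$. By the minimal resolution of $\alpha$ we mean the normalization $\wh H$ of its graph, through which every normal resolution factors. Our main result, Theorem~\ref{main}, is the formula
$$
\wh H=\Proj_H\bigoplus_{N\geq0}\ \bigcap_\sigma\overline{\fa_\sigma^{\,N}} .
$$
The bar denotes integral closure, and $\sigma$ runs through certain chains of divisors supported on $C$, selected by the intersection matrix, the multidegree of $\P$ and the polarization. The ideal $\fa_\sigma$ is built from determinants of functions on $F$ that vanish along these divisors; see Definition~\ref{ideals}. Up to invertible factors there are finitely many $\fa_\sigma$, and the normalized blowup along all of them also resolves $\alpha$.

The special fiber of $\wh H$ is birational to $\Hilb^d_C$, and so carries an Abel map for $C$ itself, when $\wh H\to H$ is small, that is, contracts no divisor. Call a point of $C$ \emph{mild} if it lies on at most two components, at most one of which is singular there. All double points are mild, and so are all points lying on a single component. Theorem~\ref{small} says that if every point is mild, then the resolution is small and is the blowup of one explicit Weil divisor. No other kind of point can be admitted in this statement. By Proposition~\ref{notsmall}, smallness fails in degree 2, for some polarization, whenever two components are singular at a common point or three components share two points.

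We then return to the questions of \cite{CEP}. The set $\Sigma$ is always solvable, and a symmetric minimal resolution always exists and can be read off a pseudometric on the set of components (Theorem~\ref{degtwo}). It is given by a symmetric sequence of blowups along products of subcurves if $C$ has at most four components (Theorem~\ref{four}). For a union of five conics with a suitable polarization, no such sequence is minimal (Example~\ref{five}). For a union of eight conics, no such sequence resolves $\alpha$ at all (Example~\ref{eight}). Thus the centers used in \cite{CEP} have to be replaced, even for nodal curves in degree 2. We do not address the further question in \cite{CEP} of describing the resolution by a moduli functor.

The proof of the main result compares, over each discrete valuation ring, the determinants of cohomology of the extensions of a line bundle. That semistable models are extremal for such a comparison is a familiar principle of invariant theory \cite{Bu}. The use of a quadratic form to select stable multidegrees goes back to Oda and Seshadri \cite{OS}, and the ampleness we need is due to Esteves \cite{E}.

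The article is organized as follows. Section~\ref{s2} recalls what we use about compactified Jacobians and defines the $\fa_\sigma$. Section~\ref{s3} computes limits over a discrete valuation ring. Section~\ref{s4} deduces the minimal resolution and studies its smallness. Section~\ref{s5} deals with nodal curves in degree 2, and Section~\ref{s6} contains the counterexamples.

\section{Compactified Jacobians}\label{s2}

\subsection{Curves and smoothings}

{\bf From now on}, $K$ is an algebraically closed field of any characteristic, $B:=\Spec K[[t]]$, and $\C\to B$ is a flat projective family of curves. The surface $\C$ is regular, the generic fiber is smooth, and the special fiber $C$ is connected and reduced, with components $C_1,\dots,C_p$.

We identify a subcurve $Y$ with a subset of $\{1,\dots,p\}$ and write $1_Y\in\mathbb Z^p$ for its characteristic vector. Multiples of $1_C$ are called constants. Put $k_{ab}:=C_a\cdot C_b$ for $a\neq b$, and $k_Y:=\sum_{a\in Y,\,b\notin Y}k_{ab}$. For $z\in\mathbb Z^p$ we write $\O(-z)$ for $\O_\C(-\sum z_aC_a)$ and for its pullbacks. The set $\mathbb N$ contains $0$.

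\subsection{Stability}

Fix $d\geq1$, a line bundle $\P$ on $\C$, and a polarization $e\in\mathbb Q^p$ with $\sum e_a=\sum q_a-d$, where $q_a:=\deg\P|_{C_a}$. A torsion-free, rank-1 sheaf $I$ of degree $\sum e_a$ on $C$ is \emph{stable} if
$$
\deg I_Y>e_Y-k_Y/2
$$
for every proper nonempty subcurve $Y$. Here $I_Y$ is $I|_Y$ modulo torsion, and $e_Y:=e\cdot1_Y$. We always assume that $e$ is \emph{general}, meaning that none of the right-hand sides is an integer. This loses nothing: the $C_1$-quasistable sheaves for an arbitrary $e$, used in \cite{CEP}, are the stable sheaves for the general polarization $e+\epsilon(p-1,-1,\dots,-1)$, with $\epsilon>0$ small and rational.

Let $r>0$ be an even integer with $re\in\mathbb Z^p$; one more divisibility condition will be imposed below. Choose a vector bundle $\E$ of rank $r$ on $\C$ with $\deg\E|_{C_a}=r(\frac12\deg\omega_{\C/B}|_{C_a}-e_a)$. Then $\chi(I_Y\ox\E)=r(\deg I_Y-e_Y+k_Y/2)$. So a stable sheaf $I$ satisfies
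\begin{equation}\label{quot}
\chi(I\ox\E)=0,\qquad \chi(M\ox\E)\geq0\quad\text{for every quotient $M$ of $I$.}
\end{equation}
We use the following results from \cite[Thms.~A, B, C and Prop.~11]{E}.
\begin{enumerate}
\item Stability is an open condition. The stable sheaves on the fibers of $\C/B$ form a proper $B$-scheme $\J$, which carries a universal sheaf $\mathcal U$.
\item For a family $\I$ of sheaves of the same degree, let $\Theta(\I)$ be the inverse of the determinant of cohomology of $\I\ox\E$. Then $\Theta(\mathcal U)$ is ample. (Theta functions embed the special fiber of $\J$, and ampleness is open on $B$.)
\item Stable sheaves are simple. Every simple torsion-free, rank-1 sheaf on $C$ is stable for some general polarization.
\end{enumerate}

Define
$$
Q(z):=\frac12\sum_{a<b}k_{ab}(z_a-z_b)^2+\sum_a(q_a-e_a)z_a .
$$
Then $Q(z+1_C)=Q(z)+d$, and the adjunction formula gives
\begin{equation}\label{RR}
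\chi\big(\E\ox\P/\P(-z)\big)=rQ(z)\qquad\text{for }z\in\mathbb N^p .
\end{equation}
For $x\in\mathbb N^p$ with $\sum x_a=d$, put
$$
G(x):=\max_{z\in\mathbb Z^p}\big(x\cdot z-Q(z)\big).
$$
The maximum exists because the quadratic part of $Q$ is positive definite modulo constants.

\subsection{Abel maps and determinantal ideals}

The singularities of $C$ are planar. Hence $H:=\Hilb^d_{\C/B}$ is flat over $B$, and its special fiber is reduced of pure dimension $d$, the subschemes of the smooth locus of $C$ being dense in it; see \cite{AIK} and \cite[Sect.~2]{MRV}. So $H$ is integral and normal, and the components $H_x$ of its special fiber are indexed by the multidegrees $x$ above.

Let $S$ be an integral normal scheme, flat and of finite type over $B$, with a $B$-map to $H$. Let $F\subset\C_S$ be the corresponding subscheme and $\I:=\P\ox\I_F$. The sheaf $\I$ defines the Abel map $\alpha\colon S\dashrightarrow\J$, which is a morphism on the generic fiber. Its \emph{minimal resolution} $\nu\colon\wh S\to S$ is the normalization of the closure of its graph in $S\times_B\J$. If $T$ is an integral, normal, $B$-flat scheme over $S$, then $\alpha$ extends over $T$ if and only if $T\to S$ factors through $\wh S$.

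Let $\Lambda$ be the direct image of $\O_F$ on $S$, a locally free algebra of rank $d$. For $z\in\mathbb N^p$, let $\Lambda_z\subseteq\Lambda$ be the direct image of $\O_F(-z)$.

\begin{Def}\label{ideals}
A \emph{chain} $\sigma=(z;Y_1,\dots,Y_s)$ consists of $z\in\mathbb N^p$ and an ordered partition of $\{1,\dots,p\}$ into $s\geq1$ nonempty subsets. Set
$$
z^j:=z+1_{Y_1}+\dots+1_{Y_{j-1}},\qquad n_j:=Q(z^{j+1})-Q(z^j).
$$
The \emph{weights} $n=(n_1,\dots,n_s)$ add up to $d$. The chain is \emph{positive} if all $n_j\geq0$.

Let $M_s:=\{m\in\mathbb N^s\mid\sum m_j=d\}$. For $m\in M_s$, let $\fd_\sigma(m)\subseteq\O_S$ be the ideal generated by the determinants of $d$ local sections of $\Lambda$, of which $m_j$ are taken from $\Lambda_{z^j}$ for each $j$. If $\sigma$ is positive, define the fractional ideal
$$
\fa_\sigma:=t^{-rQ(z)}\sum_{\substack{m^1,\dots,m^r\in M_s\\ m^1+\dots+m^r=rn}}\fd_\sigma(m^1)\cdots\fd_\sigma(m^r).
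$$
\end{Def}

The weights have bounded denominators, so only finitely many $n$ arise from positive chains. For each of them consider the polytope
$$
\Pi_n:=\Big\{\lambda\in\mathbb R_{\geq0}^{M_s}\ \Big|\ \sum_m\lambda_mm=n\Big\}.
$$
{\bf From now on}, $r$ is also assumed to clear the denominators of the vertices of all the $\Pi_n$.

Locally on $S$, the ideal $\Lambda_z$ is generated by one element $\xi$, and $\fd_\sigma(m)$ is the norm of $\xi$ times $\fd_{(0;Y_1,\dots,Y_s)}(m)$. Thus there are only finitely many $\fa_\sigma$ up to invertible factors. Adding a constant to $z$ does not change $\fa_\sigma$. Moreover, $\fa_\sigma$ contains $t^{r(d\max z+d-Q(z))}$, so all but finitely many of these ideals contain $\fa_{(0;C)}=\O_S$. The intersection in Theorem~\ref{main} is therefore a finite one.

\section{Limits: local analysis}\label{s3}

In this section $R$ is a discrete valuation ring dominating $K[[t]]$, with uniformizer $\pi$, and $F\subset\C_R$ is finite and flat of degree $d$ over $R$. We keep the notation $\I$, $\Lambda_z$, $\fd_\sigma(m)$, $\fa_\sigma$. Normalize the valuation by $v(t)=1$, put $c:=1/v(\pi)$, and write $t^\theta:=\pi^{c\theta}$ for $\theta\in\frac1c\mathbb Z$; for integral $\theta$ this agrees with the usual power up to a unit. If $M$ is a coherent sheaf supported on the special fiber of $\C_R$, put $\chi_v(M):=\chi(M\ox\E)/(rc)$, the Euler characteristic being computed with lengths over $R$.

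The surface $\C_R$ is normal, and $\pi$ is a uniformizer at the generic point of each $C_a$. For $f\in\frac1c\mathbb N^p$, let $\O(-f)$ be the ideal of functions vanishing to order at least $cf_a$ along $C_a$ for every $a$. For integral $f$ this is the earlier notation. Put
$$
\P(-f):=\P\ox\O(-f),\qquad \I(-f):=\I\cap\P(-f),
$$
and let $\Lambda_f\subseteq\Lambda$ be the image of $\O(-f)$.

\begin{Lem}\label{twist}
Let $\sigma=(z;Y_1,\dots,Y_s)$ be a chain and $f=z+\sum_j\theta_j1_{Y_j}$, where $\theta_j\in\frac1c\mathbb Z$ and
\begin{equation}\label{chamber}
1\geq\theta_1\geq\dots\geq\theta_s=0 .
\end{equation}
Then:
\begin{enumerate}
\item $\O(-f)=\sum_jt^{\theta_j}\O(-z^j)$.
\item $\chi_v(\P/\P(-f))=Q(z)+\theta\cdot n$.
\item If the inequalities in \eqref{chamber} are strict, then $\P(-f)/\pi\P(-f)$ is the base change to $R/\pi$ of $N_\sigma:=\bigoplus_j\P(-z^j)|_{Y_j}$.
\end{enumerate}
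\end{Lem}

\begin{proof}
The inclusion $\supseteq$ in Statement 1 follows from \eqref{chamber}. For $i\geq0$, let $j(i)$ be the least $j$ with $c\theta_j\leq i$. Suppose $h\in\O(-z)$ and $\pi^ih\in\O(-f)$. Then the class of $h$ in $\O(-z)/\pi\O(-z)$ vanishes on the reduced curve $Y_1\cup\dots\cup Y_{j(i)-1}$. Thus
$$
\pi^i\O(-z^{j(i)})\ \subseteq\ \O(-f)\cap\pi^i\O(-z)\ \subseteq\ \pi^i\O(-z^{j(i)})+\pi^{i+1}\O(-z).
$$
Since $j(i)=1$ for $i\geq c$, descending induction on $i$ gives Statement 1.

The same inclusions show that the $i$-th graded piece of the $\pi$-adic filtration of $\P(-z)/\P(-f)$ is the restriction of $\P(-z)$ to $Y_1\cup\dots\cup Y_{j(i)-1}$. By \eqref{RR}, its $\chi_v$ is $\frac1c\sum_{l<j(i)}n_l$. There are $c\theta_l$ values of $i$ with $l<j(i)$. Statement 2 follows.

If the inequalities are strict, then $t^{\theta_j}\O(-z^{j+1})\subseteq\pi\O(-f)$ for all $j$, including $j=s$. So Statement 1 yields a surjection from the base change of $N_\sigma$ onto $\P(-f)/\pi\P(-f)$. Both sheaves have generic rank 1 on each component and the first is torsion-free. Hence the surjection is an isomorphism.
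\end{proof}

Since $\J$ is proper, the generic fiber of $\I$ has an $R$-flat extension $\I'$ with stable special fiber. Multiplying by a power of $\pi$, we may assume $\I'\subseteq\I$. Set
$$
\Gamma:=-\chi_v(\I/\I').
$$
By the equality in \eqref{quot}, this does not depend on the power of $\pi$.

Both $\I$ and $\I'$ are flat with torsion-free fibers, hence reflexive. They are thus determined by their stalks in codimension 1, and $\I'=\I(-f)$ for some $f$. Group the components according to the fractional parts of the $f_a$, and rescale $\I'$. Then $f$ has the form given in Lemma~\ref{twist}, with strict inequalities in \eqref{chamber}. We call the resulting $\sigma$ a \emph{chain of} $\I'$.

\begin{Prop}\label{gamma}
We have $r\Gamma=\max_\sigma v(\fa_\sigma)$, the maximum being taken over the positive chains.
\end{Prop}

\begin{proof}
Let $\I''\subseteq\I$ have the same generic fiber as $\I$. We claim that
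\begin{equation}\label{extremal}
-\chi_v(\I/\I'')\leq\Gamma .
\end{equation}
Multiplying $\I''$ by $\pi$ does not change the left-hand side, so we may assume $\I''\subseteq\I'$. The graded pieces of the $\pi$-adic filtration of $\I'/\I''$ are quotients of the stable sheaf $\I'/\pi\I'$. So $\chi_v(\I'/\I'')\geq0$ by \eqref{quot}, which is the claim.

For a chain $\sigma$ and $\theta\in\mathbb R^s$, put $\delta(m):=v(\fd_\sigma(m))$ and
$$
\ell(\theta):=\min_{m\in M_s}\big(\delta(m)+\theta\cdot m\big),\qquad
g_\sigma(\theta):=\ell(\theta)-\theta\cdot n-Q(z).
$$
The function $g_\sigma$ is concave, and is unchanged when the same number is added to all the $\theta_j$. For $\theta\in\frac1c\mathbb N^s$, the integer $c\,\ell(\theta)$ is the colength of $\sum_jt^{\theta_j}\Lambda_{z^j}$ in $\Lambda$. Indeed, the colength of a sublattice is the least order of a determinant of $d$ of its generators. If $\theta$ also satisfies \eqref{chamber}, this sublattice is $\Lambda_f$. Lemma~\ref{twist} and the exact sequence
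$$
0\to\I/\I(-f)\to\P/\P(-f)\to\P\ox(\Lambda/\Lambda_f)\to0
$$
then give $g_\sigma(\theta)=-\chi_v(\I/\I(-f))$. Adjoining a root of $\pi$ to $R$ changes neither $\Gamma$ nor $g_\sigma$. Hence \eqref{extremal} and continuity show that
\begin{equation}\label{bound}
g_\sigma(\theta)\leq\Gamma\quad\text{for every real $\theta$ satisfying \eqref{chamber}.}
\end{equation}

If some $n_j$ is negative, then $g_\sigma\to+\infty$ as $\theta_j\to+\infty$. If $\sigma$ is positive, linear programming duality and the choice of $r$ give
\begin{equation}\label{LP}
\sup_{\mathbb R^s}g_\sigma=\min_{\lambda\in\Pi_n}\sum_m\lambda_m\delta(m)-Q(z)=\frac{v(\fa_\sigma)}r .
\end{equation}

Let $\sigma$ be positive and let $\theta$ be rational, normalized by $\min_j\theta_j=0$. Replace each $\theta_j$ by $\min(1,\theta_1,\dots,\theta_j)$. The new vector satisfies \eqref{chamber}. The lattice $\sum_jt^{\theta_j}\Lambda_{z^j}$, formed over a suitable extension of $R$, is unchanged, because $\Lambda_{z^1}\supseteq\dots\supseteq\Lambda_{z^s}\supseteq t\Lambda_{z^1}$. Also $\theta\cdot n$ has not increased. So $g_\sigma$ has not decreased, and \eqref{bound} and \eqref{LP} give $v(\fa_\sigma)\leq r\Gamma$.

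Finally, let $\sigma$ be a chain of $\I'$. Then $g_\sigma$ takes the value $\Gamma$ at a point where the inequalities \eqref{chamber} are strict. By \eqref{bound} this is a local maximum, and by concavity a global one. Therefore $\sigma$ is positive and $v(\fa_\sigma)=r\Gamma$.
\end{proof}

\section{Blowups: global analysis}\label{s4}

\subsection{The minimal resolution}

\begin{Thm}\label{main}
Let $S$ be an integral normal scheme, flat and of finite type over $B$, with a $B$-map to $\Hilb^d_{\C/B}$. For $N\geq0$ put
$$
\fb_N:=\bigcap_{\sigma\text{ positive}}\overline{\fa_\sigma^{\,N}}\ \subseteq\O_S ,
$$
where the bar denotes integral closure. Then:
\begin{enumerate}
\item The minimal resolution of $\alpha\colon S\dashrightarrow\J$ is $\Proj_S\bigoplus_{N\geq0}\fb_N$. It is the blowup of $S$ along $\fb_N$ for every large $N$.
\item The map $\alpha$ extends over the normalized blowup of $S$ along the product of the $\fa_\sigma$, one being taken from each of the finitely many classes modulo invertible factors.
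\end{enumerate}
\end{Thm}

\begin{proof}
Let $\I'$ be the pullback of the universal sheaf to $\C_{\wh S}$. Tensoring it with a line bundle from $\wh S$ does not change $\Theta(\I')$, by \eqref{quot}. So we may assume that $\I'$ and the pullback of $\I$ agree along a section of $\C/B$ through the smooth locus. They are then isomorphic over the generic point of $B$. An isomorphism gives
$$
\Theta(\I')\cong\nu^*\Theta(\I)\ox\O_{\wh S}(-D)
$$
for a Cartier divisor $D$ supported on the special fiber. The map $\wh S\to S\times_B\J$ is finite and $\Theta(\mathcal U)$ is ample. Hence $-D$ is $\nu$-ample, and
\begin{equation}\label{proj}
\wh S=\Proj_S\bigoplus_{N\geq0}\nu_*\O_{\wh S}(-ND).
\end{equation}

Let $v$ be a discrete valuation of the function field with a center on $S$, and thus on $\wh S$. We claim that
\begin{equation}\label{vD}
v(D)=\max_\sigma v(\fa_\sigma).
\end{equation}
If $v(t)=0$, both sides vanish. Otherwise we pull back to the valuation ring and use the notation of Section~\ref{s3}. By additivity, the determinant of cohomology of $\I'\ox\E$ is $t^{r\chi_v(\I/\I')}$ times that of $\I\ox\E$. So $v(D)=r\Gamma$, and \eqref{vD} is Proposition~\ref{gamma}.

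As $\wh S$ is normal, a rational function $h$ is a section of $\nu_*\O_{\wh S}(-ND)$ over an affine open set $U$ if and only if $v(h)\geq Nv(D)$ for all $v$ centered on $U$. By \eqref{vD} and the valuative criterion for integral dependence, this means that $h\in\fb_N(U)$. Statement 1 now follows from \eqref{proj}.

The formation of $\fa_\sigma$ commutes with pullback of ideals. So for Statement 2 we may assume that $\fa_\sigma=\O_S(-D_\sigma)$ with $D_\sigma$ Cartier for all $\sigma$, and must show that $\nu$ is an isomorphism. By \eqref{vD}, each $D-\nu^*D_\sigma$ is effective. Suppose that a fiber of $\nu$ contains an integral curve $Z$. Apply \eqref{vD} to a valuation centered at the generic point of $Z$. We find $\sigma$ such that $Z$ is not in the support of $D-\nu^*D_\sigma$. Then $D\cdot Z\geq0$, which is impossible since $-D$ is $\nu$-ample. Thus $\nu$ is finite and birational, hence an isomorphism.
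\end{proof}

\subsection{Small resolutions}

The following count adapts the usual parametrization of the cells of the punctual Hilbert scheme; compare \cite{ES}.

\begin{Lem}\label{count}
Let $O:=K[[x,u]]$, let $O_1:=O/(x)$, and let $O_2$ be any quotient of $O$. Consider the pairs formed by an ideal $I\subseteq O$ and a submodule $N'\subseteq O_1\oplus O_2$, both of colength $l$, such that
$$
I(O_1\oplus O_2)\subseteq N'\quad\text{and}\quad xJ\subseteq I,
$$
where $J\subseteq O$ is the inverse image of the projection of $N'$ to $O_2$. They form a family of dimension at most $l$.
\end{Lem}

\begin{proof}
Put $J_0:=I$, $J_1:=J$ and $J_{i+2}:=(J_i:x)$. By hypothesis $J_0\subseteq J_1\subseteq J_2$, so the sequence increases, and $J_i=O$ for $i\geq2l$. It suffices to treat the pairs for which the colengths $l_i$ of the $J_i$ are fixed.

We have $J_i\cap xO=xJ_{i+2}$. So $J_i$ is generated by $xJ_{i+2}$ and one element of the form $u^{l_i-l_{i+2}}+xh$. This element must lie in $J_{i+1}$, which confines $h$ to a coset of $J_{i+3}$. Only the class of $h$ modulo $J_{i+2}$ matters. Thus, once the later terms are given, $J_i$ depends on at most $l_{i+2}-l_{i+3}$ parameters. Summing over $i$, we see that $(I,J)$ depends on at most $l_2$ parameters.

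Given $(I,J)$, we have $N'\cap O_1=u^{l-l_1}O_1$, and $N'$ is determined by a homomorphism $J/I\to O_1/(u^{l-l_1})$. The socle of the target has dimension at most 1, so these homomorphisms form a space of dimension at most $l-l_1$. The total is at most $l_2+l-l_1\leq l$.
\end{proof}

\begin{Thm}\label{small}
Assume that every point of $C$ is mild, and that $S\to H$ is finite and surjective. Let $S_x$ be the part of the divisor of $t$ on $S$ lying over $H_x$, and put $W:=\sum_xG(x)S_x$. Then $\nu\colon\wh S\to S$ contracts no divisor, and
$$
\wh S=\Proj_S\bigoplus_{N\geq0}\O_S(-NrW).
$$
In particular, $\alpha$ is defined exactly at the points where $W$ is $\mathbb Q$-Cartier.
\end{Thm}

\begin{proof}
Let $R$ be the local ring of $\wh S$ at the generic point of a component of its special fiber. Let $F_0$ and $I'_0$ be the special fibers of $F$ and $\I'=\I(-f)$ over $R$. Since $\wh S\to H\times_B\J$ is finite, the closure of the point $(F_0,I_0')$ of $H\times_B\J$ has dimension $d$. Let $\sigma=(z;Y_1,\dots,Y_s)$ be a chain of $\I'$. We shall prove that $s=1$.

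The quotient $\P(-f)/\I(-f)=\P\ox\Lambda_f$ is $R$-free. So, by Lemma~\ref{twist}, $I'_0$ is a subsheaf $N'$ of $N_\sigma$, defined over the residue field of $R$. It has the following properties over an algebraic closure of that field.
\begin{enumerate}
\item[(a)] $N_\sigma/N'$ is killed by the ideal of $F_0$, and has the same length as $F_0$ at each point.
\item[(b)] Let $P$ lie on two of the $Y_j$. Of the two components through $P$, choose one that is smooth at $P$, and let $x$ be its equation. Then, after trivializing the summands of $N_\sigma$ at $P$, the hypotheses of Lemma~\ref{count} hold there.
\end{enumerate}
Indeed, (a) holds because $\Lambda_f$ is an ideal of finite colength in $\Lambda$, and so has full rank on each local factor of $\Lambda$ over a strict henselization of $R$. For (b), note that near $P$ the ideal $\O(-f)$ is an invertible ideal times $(\pi^b,x)$, with $0<b<c$. So $\I'$ is identified with $\I\cap(\pi^b,x)$. Reducing the inclusion $(\pi^b,x)\subset\O$ modulo $\pi$ gives the map $(h_1,h_2)\mapsto xh_2$ on $O_1\oplus O_2$. This map therefore carries $N'$ into the ideal of $F_0$.

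Let $U$ be the constructible set, defined over $K$, of all pairs $(F_0,N')$ satisfying (a) and (b), with $F_0\in\Hilb^d_C$ and $N'\subseteq N_\sigma$ stable. Fix the lengths $l_P$ of $F_0$ at the finitely many points in (b). Away from these points $N_\sigma$ is invertible, so $N'$ is determined by $F_0$, and this part of $F_0$ depends on at most $d-\sum l_P$ parameters. By Lemma~\ref{count}, $\dim U\leq d$.

The group $\mathbb G_m^s$ acts on $U$ by rescaling the summands of $N_\sigma$, and preserves the fibers of $U\to H\times_B\J$. A stable sheaf is simple, so the stabilizer of each point consists of the scalars. Thus the image of $U$ has dimension at most $d-(s-1)$. It contains our point, whose closure has dimension $d$. Hence $s=1$.

It follows that $\I'=\I\ox\O(-z)$, so $I'_0$ is determined by $F_0$ and $z$. The closure of $F_0$ in $H$ has therefore dimension $d$, and is some $H_x$. So $\nu$ contracts no divisor. Moreover, $F$ lies in the smooth locus of $\C_R/R$, which gives $-\chi_v(\I/\I(-z'))=x\cdot z'-Q(z')$ for every $z'\in\mathbb N^p$. By \eqref{extremal}, $\Gamma=G(x)$. Thus $\nu_*D=rW$ and $\nu_*\O_{\wh S}(-ND)=\O_S(-NrW)$. We conclude by \eqref{proj}.
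\end{proof}

\begin{Prop}\label{notsmall}
Let $d=2$. Suppose that two components of $C$ are singular at a common point, or that three components pass through the same two distinct points. Then, for some polarization, $\wh H\to H$ contracts a divisor.
\end{Prop}

\begin{proof}
Put $s:=2$ in the first case and $s:=3$ in the second. Partition $C$ into connected subcurves $Y_1,\dots,Y_s$, each containing one of the given components, and let $\sigma:=(0;Y_1,\dots,Y_s)$. Let $Z$ be the family of length-2 subschemes of $Y_1\cap\dots\cap Y_s$ whose support is the given point or pair of points. It is a projective line in the first case and a point in the second, so $\dim Z=3-s$.

For $F_0\in Z$ and a map $\mu\colon N_\sigma\to\P|_{F_0}$ that is surjective on each summand, let $I_\mu:=\ker\mu$. This sheaf surjects onto each summand of $N_\sigma$. So every homomorphism $I_\mu\to I_{\mu'}$ comes from an endomorphism of $N_\sigma$, that is, from $s$ scalars. For an endomorphism of $I_\mu$ these scalars are equal, as one sees on the quotient $\P|_{F_0}$. Hence $I_\mu$ is simple, and the pairs $(F_0,I_\mu)$ form an irreducible family with
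$$
(3-s)+2(s-1)-(s-1)=2
$$
moduli. Choose a polarization for which one $I_\mu$, and thus the general one, is stable. Since $\dim Z\leq1$, it suffices to show that each $(F_0,I_\mu)$ is a limit of pairs $(F,\P\ox\I_F)$ on the generic fiber.

Near $F_0$, trivialize $\P$ and choose equations $x_j$ of the $Y_j$ with product $t$. We may assume that the $j$-th component of $\mu$ is $\mu_1\cdots\mu_{j-1}$, where $\mu_1,\dots,\mu_s$ are units of $\O_{F_0}$ with product 1. The deformations $F$ of $F_0$ in the completion of the surface $\C$ are parameterized by a complete regular local ring of dimension 4. Over this ring, let $T$ be the scheme of tuples consisting of units $\mu_j$ of $\O_F$ with product 1 and of scalars $\tau_j$, subject to
$$
x_j|_F=\tau_j\mu_j\qquad(j=1,\dots,s).
$$
At the point given by $F_0$, $\mu$ and $\tau=0$, its dimension is at least $4+2(s-1)+s-2s=s+2$.

The locus $\tau_1\cdots\tau_s=0$ has dimension at most $s+1$. Indeed, where exactly one $\tau_j$ vanishes, a point is determined by $F\subset Y_j$ and the other $s-1$ scalars. Where two of them vanish, $F$ is supported at the given points, so all of them vanish and $F\in Z$. This leaves $(3-s)+2(s-1)$ parameters.

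So there is a point of $T$ over a complete discrete valuation ring $R$, centered at the given point, with $\tau_1\cdots\tau_s\neq0$. Make $R$ a $K[[t]]$-algebra by $t\mapsto\tau_1\cdots\tau_s$; then $F\subset\C_R$. Apply Lemma~\ref{twist} with $\theta_j:=v(\tau_j\cdots\tau_{s-1})$. Near $F$, the ideal $\O(-f)$ is generated by the functions $x_1\cdots x_{j-1}\tau_j\cdots\tau_{s-1}$, whose restrictions to $F$ are $\tau_1\cdots\tau_{s-1}\,\mu_1\cdots\mu_{j-1}$. So the special fiber of $\I(-f)$ is $I_\mu$.
\end{proof}

\section{The degree-2 Abel map}\label{s5}

In this section $C$ is nodal and $d=2$. Let $S$ be the blowup of $\C^2$ along the diagonal. It is the flag scheme, finite of degree 2 over $H$. It is regular except for ordinary double points at the pairs of distinct nodes of $C$; see \cite[Sects.~2.4, 3.1]{CEP}. Write $G(i,k):=G(1_{\{i\}}+1_{\{k\}})$ and
\begin{align*}
\rho(i,k)&:=G(i,i)+G(k,k)-2G(i,k),\\
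\gamma(ij,kl)&:=G(i,k)+G(j,l)-G(i,l)-G(j,k)\\
&\phantom{:}=\tfrac12\big(\rho(i,l)+\rho(j,k)-\rho(i,k)-\rho(j,l)\big).
\end{align*}
A node is \emph{reducible} if it lies on two components. Let $P\in C_i\cap C_j$ and $P'\in C_k\cap C_l$ be distinct reducible nodes. The double point $(P,P')$ has two small resolutions. One is the blowup along $C_i\times C_k$, or equivalently $C_j\times C_l$. The other is the blowup along $C_i\times C_l$, or equivalently $C_j\times C_k$.

\subsection{Solvability}

Up to equivalence, a \emph{resolution of the Abel data} in \cite[Def.~6.4]{CEP} is a choice of one small resolution at each such pair, the blowup of the diagonal being imposed at the pairs $(P,P)$. Numerical conditions for it to be \emph{quasistable} at a pair are given in \cite[Def.~6.7]{CEP}. The set $\Sigma$ consists of the pairs of reducible nodes at which all everywhere quasistable resolutions make the same choice. It is \emph{solvable} if such resolutions exist.

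Each exceptional line contains two \emph{distinguished points}, at which $t=uvw$ in suitable regular parameters. We need the following complement to \cite[Thm.~6.8]{CEP}.

\begin{Lem}\label{dict}
A resolution of the Abel data is quasistable at $(P,P')$ if and only if $\alpha$ is defined at the two distinguished points of the small resolution that it selects there.
\end{Lem}

\begin{proof}
Take good partial desingularizations $X\to\C^2$ and $\psi\colon\wt\C^3\to X\times_B\C$ as in \cite[Sect.~4]{CEP}, with $X$ making the given choice at $(P,P')$. Let $\L_\psi$ be the sheaf of \cite[Sect.~6.2]{CEP}. It defines $\alpha$ over the smooth locus of $\C^2/B$, and is invertible over the distinguished points. By \cite[Thm.~6.8]{CEP}, quasistability at $(P,P')$ holds if and only if, near those points, $\psi_*\L_\psi$ is a flat family of stable sheaves whose formation commutes with base change. This proves the ``only if'' part.

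Conversely, suppose $\alpha$ is given by a stable family $\I'$ near a distinguished point $A$. As $X$ is regular at $A$, after shrinking $X$ the sheaves $\I'$ and $\L_\psi$ are isomorphic over the complement of a codimension-2 subset of $X$. For a reducible node $P''$, the completion of $X\times_B\C$ at $(A,P'')$ has equation $y_0y_1=uvw$. By \cite[Thm.~3.5]{Fa}, a flat family of torsion-free, rank-1 sheaves there is isomorphic to an ideal $(y_0,h)$ with $h$ dividing $uvw$. So over this completion $\L_\psi\cong\O(-\sum_{\xi\mid h}D_\xi)$, where $\xi\in\{u,v,w\}$ and $D_\xi$ is the strict transform of $y_0=\xi=0$.

The fiber $\psi^{-1}(A,P'')$ is a chain of two lines. By \cite[Lemma~3.2]{CEP}, the three $D_\xi$ have bidegrees $(-1,0)$, $(0,1)$ and $(1,-1)$ on it, in some order. Thus $\L_\psi$ has degree $-1$, $0$ or $1$ on every subchain. By \cite[Prop.~5.2]{CEP}, this implies that near $A$ the sheaf $\psi_*\L_\psi$ is flat with torsion-free fibers and commutes with base change. It is then reflexive, so it equals $\I'$ and is stable.
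\end{proof}

A \emph{blowup sequence} is a list $[Y_1,Z_1],\dots,[Y_u,Z_u]$ of pairs of proper nonempty subcurves. It stands for the successive blowups of $S$ along the strict transforms of the $Y_m\times Z_m$. We say that $[Y,Z]$ \emph{affects} $(P,P')$ if $Y$ contains exactly one of the two components through $P$, say $C_i$, and $Z$ exactly one of the two through $P'$, say $C_k$. The first such term in the list blows up $C_i\times C_k$ near $(P,P')$, and the later ones change nothing there. We call the term \emph{correct at} $(P,P')$ if $\gamma(ij,kl)>0$ with this labeling.

\begin{Thm}\label{degtwo}
For every nodal curve, every $\P$ and every polarization, the following hold.
\begin{enumerate}
\item Near a pair of distinct reducible nodes $P\in C_i\cap C_j$ and $P'\in C_k\cap C_l$, the map $\wh S\to S$ is the blowup along $C_i\times C_k$ if $\gamma(ij,kl)>0$, and along $C_i\times C_l$ if $\gamma(ij,kl)<0$. It is an isomorphism over all other points. The involution of $\C^2$ lifts to $\wh S$.
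\item $\Sigma$ is solvable. It consists of the pairs of equal reducible nodes and the pairs of distinct reducible nodes with $\gamma\neq0$.
\item A blowup sequence resolves $\alpha$ if and only if each pair of distinct nodes in $\Sigma$ is affected by some term, and the first such term is correct there. It gives $\wh S$ if and only if, in addition, it affects no pair outside $\Sigma$.
\end{enumerate}
\end{Thm}

\begin{proof}
Apply Theorem~\ref{small}. Here $W=\sum G(i,k)D_{ik}$, where $D_{ik}$ is the strict transform of $C_i\times C_k$. The $D_{ik}$ are Cartier away from the pairs of distinct reducible nodes. At such a pair the divisors $D_{ik}+D_{il}$, $D_{ik}+D_{jk}$ and $D_{jk}+D_{jl}$ are principal, being pulled back from $\C$. So $W$ differs from $\gamma(ij,kl)D_{ik}$ by a $\mathbb Q$-Cartier divisor. This gives the description of $\wh S$. The involution lifts because $\alpha$ is invariant.

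If $P=P'$ or $\gamma=0$, then $\alpha$ is already defined on $S$ over $(P,P')$. If $\gamma\neq0$, it is defined on the small resolution of Statement 1. It is defined at no point of the exceptional line of the other one, since otherwise the flop between the two would be defined at that point. Statement 2 follows from Lemma~\ref{dict}. Statement 3 follows from Statement 1 and the universal property of $\wh S$.
\end{proof}

In particular, the two conditions in Statement 3 are what \cite[Def.~6.9]{CEP} calls resolving the Abel data and resolving them minimally.

\subsection{Curves with at most four components}

\begin{Lem}\label{metric}
\begin{enumerate}
\item $\rho$ is a pseudometric on $\{1,\dots,p\}$.
\item The vector $z^{ik}$ attaining the maximum $G(i,k)$ is unique up to a constant.
\item If $i\neq j$ and $k_{ij}>0$, then $z^{ik}-z^{jk}$ is, up to a constant, a vector of zeros and ones whose $j$-th entry is $0$.
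\end{enumerate}
\end{Lem}

\begin{proof}
Let $z$ and $z'$ attain $G(i,j)$ and $G(i,k)$, with $z_i=z'_i=0$. Their coordinatewise maximum and minimum satisfy $Q(z\vee z')+Q(z\wedge z')\leq Q(z)+Q(z')$. Using them as test vectors gives $G(j,k)+G(i,i)\geq G(i,j)+G(i,k)$. This is the triangle inequality, and for $j=k$ it says that $\rho\geq0$.

Now let $z$ and $z'$ attain $G(x)$ and $G(x')$. Suppose $u:=z'-z$ is not constant, and let $Y$ be the set where it is largest. As $e$ is general, $Q(z+1_Y)-Q(z)$ and $Q(z'-1_Y)-Q(z')$ are not integers. So they are strictly greater than $x\cdot1_Y$ and $-x'\cdot1_Y$, respectively. Adding, we get
$$
(x'-x)\cdot1_Y>\sum_{a\in Y,\ b\notin Y}k_{ab}(u_a-u_b-1)\geq0 .
$$
This is impossible for $x=x'$, which proves Statement 2. If $x'-x=1_{\{i\}}-1_{\{j\}}$ and $k_{ij}>0$, it shows that $u$ is largest at $i$ and that $u_i-u_j=1$. By symmetry $u$ is smallest at $j$. Statement 3 follows.
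\end{proof}

\begin{Thm}\label{four}
If $p\leq4$, then $\wh S$ is given by a blowup sequence of the form $[Y_1,Y_1],\dots,[Y_u,Y_u]$.
\end{Thm}

\begin{proof}
A pseudometric on at most four points can be written as
$$
\rho(i,k)=\sum_Yc_Y\,|1_Y(i)-1_Y(k)|,\qquad c_Y\geq0,
$$
with one $Y$ from each complementary pair of proper nonempty subsets, and so that, when $p=4$, one of $c_{\{1,2\}}$, $c_{\{1,3\}}$, $c_{\{1,4\}}$ is zero; see \cite{BD}. Then
$$
\gamma(ij,kl)=\sum_Yc_Y\big(1_Y(i)-1_Y(j)\big)\big(1_Y(k)-1_Y(l)\big).
$$
List the $[Y,Y]$ with $c_Y>0$ in nonincreasing order of $c_Y$. We verify both conditions of Theorem~\ref{degtwo}(3). If $P$ and $P'$ lie on a common component, take $i=k$. All terms of the sum are then nonnegative, and the conditions hold. Otherwise we may assume $P\in C_1\cap C_2$ and $P'\in C_3\cap C_4$. Then $\gamma(12,34)=c_{\{1,3\}}-c_{\{1,4\}}$, and the conditions hold unless $c_{\{1,3\}}=c_{\{1,4\}}>0$. In that case $c_{\{1,2\}}=0$, and so
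\begin{equation}\label{bad}
G(1,2)+G(3,4)<G(1,3)+G(2,4)=G(1,4)+G(2,3).
\end{equation}
We show that this cannot happen.

A small change of $e$ preserving $\sum e_a$ changes neither $\J$ nor the $z^{ik}$. By Theorem~\ref{degtwo}, it preserves the equality in \eqref{bad}. Hence $z^{13}+z^{24}-z^{14}-z^{23}$ is constant. By Lemma~\ref{metric} we may write
$$
z^{24}=z,\qquad z^{14}=z+a,\qquad z^{23}=z+b,\qquad z^{13}=z+a+b,
$$
with $a,b\in\{0,1\}^4$ and $a_2=b_4=0$. Bound $G(1,2)+G(3,4)$ from below using the pairs of test vectors $(z^{13},z^{24})$, $(z^{24},z^{13})$, $(z^{14},z^{23})$ and $(z^{23},z^{14})$. The strict inequality in \eqref{bad} gives, in this order,
$$
a_3+b_3-b_2\geq1,\quad a_1+b_1-a_4\geq1,\quad a_4+b_2\geq1,\quad a_1-b_1-a_3+b_3\geq1 .
$$
The left-hand sides add up to $2a_1+2b_3\leq4$, so all four are equalities. There are two solutions, exchanged by interchanging $C_3$ and $C_4$. We may thus take $a=(1,0,1,0)$ and $b=(0,1,1,0)$. The uniqueness of $z^{14}$ and $z^{23}$ gives
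$$
Q(z+a)<Q(z+a\vee b),\qquad Q(z+b)-1<Q(z+a\wedge b).
$$
But $Q(z+a)+Q(z+b)-Q(z+a\vee b)-Q(z+a\wedge b)=k_{12}\geq1$, a contradiction.
\end{proof}

\section{Examples}\label{s6}

In this section $d=2$ and $C$ is a nodal curve with $k_{ab}=4$ for all $a\neq b$. One may take a union of $p$ general plane conics, smoothed in a general pencil. Choose rational numbers $0=\beta_0<\beta_1<\dots<\beta_p=2$, and define $e$ by
$$
q_a-e_a=\beta_a-\beta_{a-1}+4a-2p-2 .
$$

\begin{Lem}\label{circle}
$\rho(a,b)$ is the distance between $\beta_a$ and $\beta_b$ on the circle $\mathbb R/2\mathbb Z$.
\end{Lem}

\begin{proof}
We have $Q(z)=4A(z)+\sum_a(\beta_a-\beta_{a-1})z_a$, where
$$
A(z):=\frac12\sum_{a<b}(z_a-z_b)(z_a-z_b-1).
$$
Normalize $z$ by $\min z=0$, and put $h:=\max z$. If $A(z)\neq0$, then $A(z)\geq\max(1,h-1)\geq h/2$. So $z_a+z_b-Q(z)\leq0$, and $z$ does no better than the zero vector. If $A(z)=0$, then $z=1_{\{1,\dots,k\}}$ with $0\leq k<p$, and $Q(z)=\beta_k$. Hence $G(a,b)=\max(1-\beta_a,\,2-\beta_b)$ for $a\leq b$, and $\rho(a,b)=\min(\beta_b-\beta_a,\,2-\beta_b+\beta_a)$.
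\end{proof}

\begin{Exa}\label{five}
Let $p=5$ and $\beta_a=2a/5$. The polarization is general. We show that \emph{no blowup sequence, symmetric or not, resolves $\alpha$ minimally}.

Regard the components as the vertices of a regular pentagon, with indices modulo 5. Lemma~\ref{circle} gives $\gamma(ij,il)=0$ for $j=i+1$ and $l=i-1$. So two nodes lying over adjacent sides of the pentagon do not form a pair in $\Sigma$. It also gives
\begin{equation}\label{signs}
\gamma(15,23)=\tfrac15,\qquad\gamma(13,25)=-\tfrac15 .
\end{equation}
In particular, a minimal sequence would have a first term $[Y,Z]$. Each of $Y$ and $Z$ separates the ends of at least two sides. By Theorem~\ref{degtwo}, no side separated by $Y$ is adjacent to a side separated by $Z$.

If $Y$ separated two adjacent sides, only one side would remain available to $Z$. So $Y$ separates exactly two sides, which are not adjacent, and $Z$ must separate the same two. After a rotation, each of $Y$ and $Z$ is $\{1,2\}$ or its complement. Then $[Y,Z]$ affects both kinds of pairs in \eqref{signs}. As the signs differ, it is not correct at one of them. This contradicts Theorem~\ref{degtwo}(3). Thus the bound in Theorem~\ref{four} is sharp.
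\end{Exa}

\begin{Exa}\label{eight}
Let $p=8$, $\beta_{2j}=j/2$ and $\beta_{2j+1}=j/2+1/6$. We show that, for every general polarization close to this one, \emph{no blowup sequence resolves $\alpha$}.

In the Euclidean plane $\mathbb C$, put $\xi_{2j}:=\mathrm i^j$ and $\xi_{2j+1}:=\mathrm i^j(2+\mathrm i)$. The even and the odd indices give the vertices of two squares. For $a$ even and $b-a\equiv1,3,5,7\pmod 8$, Lemma~\ref{circle} gives $\rho(a,b)=\frac16,\frac23,\frac56,\frac13$, respectively. In other words, $\rho(a,b)=\frac12-\frac16\langle\xi_a,\xi_b\rangle$. So, for distinct even $a,a'$ and distinct odd $b,b'$,
$$
12\,\gamma(aa',bb')=\langle\xi_a-\xi_{a'},\ \xi_b-\xi_{b'}\rangle .
$$
None of these numbers vanishes, because the argument of $2+\mathrm i$ is not a multiple of $45^\circ$. Their signs therefore persist when we move the $\beta_a$ slightly to make $e$ general, and all the corresponding pairs of nodes lie in $\Sigma$.

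Suppose a blowup sequence resolves $\alpha$. Let $[Y,Z]$ be its first term affecting one of these pairs. Then $Y$ splits the even square and $Z$ splits the odd square. By Theorem~\ref{degtwo}(3), the inner product above is positive whenever $a\in Y$, $a'\notin Y$, $b\in Z$ and $b'\notin Z$.

However the vertices of a square are divided into two nonempty sets, two of the segments joining one set to the other are perpendicular. Indeed, either two adjacent sides or both diagonals are among them. We obtain nonzero vectors $u\perp u'$ from $Y$ and $w\perp w'$ from $Z$, such that each of $u,u'$ has positive inner product with each of $w,w'$. Then $w$ and $w'$ both lie in the open quadrant spanned by $u$ and $u'$, so they are not perpendicular. This is a contradiction.

The minimal resolution exists here all the same. By Theorems~\ref{small} and~\ref{degtwo}, it is symmetric and small, and is the blowup of $S$ along a multiple of the single Weil divisor $\sum G(a,b)D_{ab}$.
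\end{Exa}

\begin{thebibliography}{99}

\bibitem{AAP1} A.~Abreu, S.~Andria and M.~Pacini, \emph{Abel maps for nodal curves via tropical geometry}, Math. Comp. 91 (2022), 1971--2025.

\bibitem{AAP2} A.~Abreu, S.~Andria and M.~Pacini, \emph{Degree-2 Abel maps and hyperelleptic curves}, arXiv:2201.11535.

\bibitem{ACP} A.~Abreu, J.~Coelho and M.~Pacini, \emph{On the geometry of Abel maps for nodal curves}, arXiv:1303.6491.

\bibitem{AP} A.~Abreu and M.~Pacini, \emph{The resolution of the universal Abel map via tropical geometry and applications}, arXiv:1903.08569.

\bibitem{AIK} A.~Altman, A.~Iarrobino and S.~Kleiman, \emph{Irreducibility of the compactified Jacobian}, in: Real and complex singularities (Oslo, 1976), Sijthoff and Noordhoff, 1977, 1--12.

\bibitem{AK} A.~Altman and S.~Kleiman, \emph{Compactifying the Picard scheme}, Adv. Math. 35 (1980), 50--112.

\bibitem{BD} H.-J.~Bandelt and A.~Dress, \emph{A canonical decomposition theory for metrics on a finite set}, Adv. Math. 92 (1992), 47--105.

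\bibitem{Bu} J.-F.~Burnol, \emph{Remarques sur la stabilit\'e en arithm\'etique}, Internat. Math. Res. Notices (1992), no.~6, 117--127.

\bibitem{CE} L.~Caporaso and E.~Esteves, \emph{On Abel maps of stable curves}, arXiv:math/0603476.

\bibitem{CEP} J.~Coelho, E.~Esteves and M.~Pacini, \emph{Degree-2 Abel maps for nodal curves}, arXiv:1212.1123. Numbering follows the version of December 2012.

\bibitem{CP} J.~Coelho and M.~Pacini, \emph{Abel maps for curves of compact type}, arXiv:0904.0039.

\bibitem{ES} G.~Ellingsrud and S.~A.~Str{\o}mme, \emph{On the homology of the Hilbert scheme of points in the plane}, Invent. Math. 87 (1987), 343--352.

\bibitem{E} E.~Esteves, \emph{Compactifying the relative Jacobian over families of reduced curves}, Trans. Amer. Math. Soc. 353 (2001), 3045--3095. Numbering follows arXiv:alg-geom/9709009.

\bibitem{Fa} G.~Faltings, \emph{Moduli-stacks for bundles on semistable curves}, Math. Ann. 304 (1996), 489--515.

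\bibitem{Ho} D.~Holmes, \emph{Extending the double ramification cycle by resolving the Abel--Jacobi map}, J. Inst. Math. Jussieu 20 (2021), 331--359.

\bibitem{MRV} M.~Melo, A.~Rapagnetta and F.~Viviani, \emph{Fine compactified Jacobians of reduced curves}, Trans. Amer. Math. Soc. 369 (2017), 5341--5402.

\bibitem{OS} T.~Oda and C.~S.~Seshadri, \emph{Compactifications of the generalized Jacobian variety}, Trans. Amer. Math. Soc. 253 (1979), 1--90.

\bibitem{Pac} M.~Pacini, \emph{The degree-2 Abel--Jacobi map for nodal curves, I and II}, arXiv:1304.5093 and arXiv:1304.5288.

\end{thebibliography}

\end{document}
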